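\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\arabic*)}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
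\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}

\begin{document}

\title{Nice bases do not pass to direct summands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

\begin{abstract}
A basis of a Lie algebra is nice if the adjoint matrix of every basis vector has at most one non-zero entry in each row and each column. On nilpotent Lie algebras these are the bases in which every diagonal metric has diagonal Ricci curvature. Der\'e and Gantois asked whether the existence of a nice basis on $\g\oplus\h$ forces one on $\g$, and proved this for abelian $\h$. We show that the answer is no over every field of characteristic zero, even when $\g$ and $\h$ are two-step nilpotent and $\h$ has a nice basis. The implication also fails when all summands are isomorphic: for every $k\geq2$ we construct a complex Lie algebra $\g$ such that the sum of $m$ copies of $\g$ has a nice basis exactly when $k$ divides $m$. For $k=3$ we obtain a real example too.

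Our Lie algebras are assembled from copies of a semisimple associative algebra. Using the pre-Einstein derivation, we move an arbitrary nice basis to one that is compatible with these copies. Such a basis gives rise to a finite projective linear group, and the order of this group is the obstruction. The same method disproves a recent conjecture on direct summands of algebras with a multiplicative basis.
\end{abstract}

\section{Introduction}

The structure constants of a Lie algebra depend on a basis, and many computations become tractable only if the basis makes them sparse. Write $[e_i,e_j]=\sum_l c_{ij}^l e_l$. The basis $e_1,\dots,e_n$ is called \emph{nice} if
\begin{itemize}
\item for all $i,j$ there is at most one $l$ with $c_{ij}^l\neq0$, and
\item for all $i,l$ there is at most one $j$ with $c_{ij}^l\neq0$.
\end{itemize}
We call a Lie algebra nice if it has such a basis. The notion comes from the work of Lauret and Will~\cite{LW11} and Nikolayevsky~\cite{Nik11} on Einstein solvmanifolds.

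Every real nilpotent Lie algebra of dimension at most five is nice, and in dimension six there is one exception~\cite{LW13}. Conti and Rossi~\cite{CR19} determined the exceptions in dimension seven. For any such classification one would like to consider only indecomposable Lie algebras. A direct sum of nice Lie algebras is clearly nice, and Der\'e and Gantois asked about the converse~\cite[Question~2.1]{DG26}:
\begin{center}
\emph{If $\g\oplus\h$ is nice, must $\g$ and $\h$ be nice?}
\end{center}
They gave a positive answer when $\h$ is abelian. To our knowledge the general case has remained open.

\subsubsection*{Main results}

We answer the question in the negative, over all fields of characteristic zero at once. It does not help to assume that the second summand is nice.

\begin{theorem}\label{thm:summand}
There are two-step nilpotent Lie algebras $\g$ and $\h$ over $\Q$ such that $\h$ and $\g\oplus\h$ have nice bases with structure constants in $\{0,\pm1\}$, while $\g\otimes K$ is not nice for any field $K$ of characteristic zero.
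\end{theorem}

One could still hope that $\g$ is nice whenever $\g\oplus\g$ is. Our second result rules this out, and shows that the number of copies needed can be prescribed. We write $\g^m$ for the direct sum of $m\geq1$ copies of $\g$.

\begin{theorem}\label{thm:powers}
For every $k\geq2$ there is a complex two-step nilpotent Lie algebra $\g$ such that $\g^m$ is nice if and only if $k$ divides $m$. For $k=3$ there is such a Lie algebra of dimension $80$.
\end{theorem}

The example for $k=3$ can be transferred to the real numbers.

\begin{corollary}\label{cor:real}
There is a real two-step nilpotent Lie algebra $\g$ of dimension $160$ such that $\g^m$ is nice if and only if $3$ divides $m$.
\end{corollary}

We have not tried to minimize these dimensions, and we do not know whether $k=2$ occurs over~$\R$.

There is a parallel problem for arbitrary, not necessarily associative, algebras. A basis is \emph{multiplicative} if the product of any two basis vectors is a scalar multiple of a basis vector~\cite{CN16}. It was conjectured in~\cite[Conjecture~8]{MB26} that the class of algebras with a multiplicative basis is closed under taking direct summands. This is false too, whether or not the scalars are required to be $0$ or $1$.

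\begin{theorem}\label{thm:mult}
Over $\R$ and over $\C$ there are algebras $M$ and $M'$, with $\dim M=20$, such that $M$ has no multiplicative basis, while $M\oplus M'$ has a basis in which every product of two basis vectors is zero or a basis vector.
\end{theorem}

All our examples come from a simple observation. A group algebra has a basis that is closed under multiplication, but this basis does not respect the decomposition into matrix algebras. We glue several copies of the multiplication map along a graph, and twist some of the copies by group elements. The group basis survives the twisting, whereas the standard bases of the individual matrix algebras need not.

The work lies in excluding every other basis. The first step uses Nikolayevsky's pre-Einstein derivation~\cite{Nik11}, which is unique up to automorphisms and can be chosen diagonal in any nice basis. The second step uses the subspaces spanned by parts of a nice basis. Both tools have served to prove non-niceness before~\cite{LW13,CR19,CdBR}. They reduce the problem to bases that are compatible with the graph. We then show that such a basis projects onto cosets of a finite subgroup of $\PGL_d(\C)$, to which the classical theory of finite linear groups applies.

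\subsubsection*{Motivation}

Nice bases matter in geometry because of the following theorem of Lauret and Will~\cite{LW13}. A basis of a real nilpotent Lie algebra is nice if and only if every inner product that is diagonal in this basis has diagonal Ricci tensor. In a nice basis the Ricci flow of diagonal metrics is thus a system of $n$ ordinary differential equations, and the existence of a nilsoliton is decided by linear inequalities~\cite{Nik11}. Nice bases are also a main source of indefinite Ricci-flat metrics~\cite{CdBR21}.

In these terms, Corollary~\ref{cor:real} gives a simply connected nilpotent Lie group $G$ on which no left-invariant frame makes the Ricci tensors of all diagonal left-invariant metrics diagonal, although $G\times G\times G$ carries such a frame.

\subsubsection*{Organization of the paper}

Section~\ref{sec:prelim} collects what we need on nice bases and finite linear groups. Section~\ref{sec:criterion} defines our family of Lie algebras and gives one sufficient and one necessary condition for its members to be nice. Section~\ref{sec:explicit} proves Theorem~\ref{thm:summand}, the case $k=3$ of Theorem~\ref{thm:powers}, and Corollary~\ref{cor:real}. Section~\ref{sec:general} treats all $k\geq2$. Theorem~\ref{thm:mult} is proved in Appendix~\ref{sec:mult}.

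\section{Nice bases and finite linear groups}\label{sec:prelim}

\subsubsection*{Notation}

All algebras are finite-dimensional. We write $M_d$ for the algebra of complex $d\times d$ matrices, $\PGL_d$ for $\PGL_d(\C)$, and $\bar x\in\PGL_d$ for the class of an invertible matrix $x$. The alternating and symmetric groups are $\Alt_n$ and $\Sym_n$, and $\HH$ is the algebra of real quaternions. For subspaces $E,F$ of a Lie algebra, $[E,F]$ is the span of the brackets $[x,y]$ with $x\in E$ and $y\in F$.

\subsubsection*{Coordinate subspaces and the pre-Einstein derivation}

Once a basis is fixed, a \emph{coordinate subspace} is the span of a subset of it. Under sum and intersection the coordinate subspaces form a finite distributive lattice.

\begin{lemma}\label{lem:coordinate}
If $E,F,F'$ are coordinate subspaces for a nice basis, then so are $[E,F]$ and $\{x\in E\mid [x,F]\subseteq F'\}$.
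\end{lemma}
\begin{proof}
The first claim is immediate. For the second, let $f\in F$ be a basis vector. The basis vectors not killed by $x\mapsto[x,f]$ are sent to non-zero multiples of pairwise distinct basis vectors. So the preimage of $F'$ under this map is a coordinate subspace. Now intersect these preimages with each other and with $E$.
\end{proof}

\begin{definition}[\cite{Nik11}]
A \emph{pre-Einstein derivation} of a complex Lie algebra is a diagonalizable derivation $\phi$ with rational eigenvalues such that $\tr(\phi\psi)=\tr\psi$ for every derivation $\psi$.
\end{definition}

The following lemma is essentially due to Nikolayevsky~\cite{Nik11}. We include a proof because we need it over $\C$.

\begin{lemma}\label{lem:preeinstein}
Let $\phi$ be a pre-Einstein derivation of a nice complex Lie algebra $\g$. Then $\g$ has a nice basis consisting of eigenvectors of $\phi$.
\end{lemma}
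\begin{proof}
Take any nice basis $e_1,\dots,e_n$, and let
\[
D=\{a\in\Q^n\mid a_i+a_j=a_l\text{ whenever }c_{ij}^l\neq0\}.
\]
Its elements are diagonal derivations. Let $\psi$ be any derivation and let $c_{ij}^l\neq0$. By niceness, the coefficient of $e_l$ in $\psi[e_i,e_j]=[\psi e_i,e_j]+[e_i,\psi e_j]$ gives $\psi_{ll}=\psi_{ii}+\psi_{jj}$. So the diagonal of $\psi$ lies in $D\otimes\C$. It follows that the orthogonal projection $\phi'$ of $(1,\dots,1)$ onto $D$ is a pre-Einstein derivation.

Since $\phi$ and $\phi'$ are diagonalizable with rational eigenvalues, each is tangent to an algebraic torus in $\Aut(\g)$. Maximal tori are conjugate~\cite[Cor.~11.3]{Bor91}. After moving the basis by an automorphism we may therefore assume that $\phi$ and $\phi'$ commute. Then $\psi=\phi-\phi'$ is a diagonalizable derivation with rational eigenvalues, and $\tr(\psi^2)=\tr(\phi\psi)-\tr(\phi'\psi)=0$. Hence $\phi=\phi'$.
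\end{proof}

\subsubsection*{Finite linear groups}

A subgroup of $\PGL_d$ is \emph{primitive} if it is irreducible on $\C^d$ and does not permute the summands of any decomposition of $\C^d$ into two or more non-zero subspaces. We call it \emph{spanning} if its preimage in $\GL_d(\C)$ spans $M_d$. We use three classical facts.

\begin{theorem}[Klein, Blichfeldt, Jordan; see \cite{Bli17,Isa76}]\label{thm:classical}
Let $H\leq\PGL_d$ be finite and primitive.
\begin{enumerate}
\item If $d=2$, then $H$ is isomorphic to $\Alt_4$, $\Sym_4$ or $\Alt_5$.
\item If $d=3$, then $H$ has order $36$, $72$ or $216$, or is isomorphic to $\Alt_5$, $\PSL_2(\F_7)$ or $\Alt_6$.
\item For every $d$ we have $|H|\leq J(d)$, where the integer $J(d)$ depends only on $d$.
\end{enumerate}
\end{theorem}

Part (3) follows from Jordan's theorem, applied to the preimage of $H$ in $\SL_d(\C)$, because abelian normal subgroups of a finite primitive linear group are scalar. The next three elementary lemmas connect these facts to bases.

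\begin{lemma}\label{lem:lattice}
Let $\mathcal L$ be a finite distributive lattice of right ideals of $M_d$, under sum and intersection, that contains $0$ and $M_d$. If $\mathcal L$ is stable under left multiplication by a primitive group $G$, then $\mathcal L=\{0,M_d\}$.
\end{lemma}
\begin{proof}
The right ideals are the spaces $\{x\mid\im x\subseteq E\}$, so we may regard $\mathcal L$ as a $G$-stable lattice of subspaces $E\subseteq\C^d$. Let $E_1,\dots,E_l$ be its minimal non-zero members. By distributivity $E_i\cap\sum_{j\neq i}E_j=0$, so their sum is direct. The group $G$ permutes them. Irreducibility shows that their sum is $\C^d$, and primitivity gives $l=1$.
\end{proof}

\begin{lemma}\label{lem:coset}
Let $X,Y,Z$ be finite non-empty subsets of a group such that $\xi Y=Z=X\eta$ for all $\xi\in X$ and $\eta\in Y$. Then $X$ and $Z$ are right cosets of one finite subgroup.
\end{lemma}
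\begin{proof}
The group $N=\{a\mid aZ=Z\}$ acts freely on $Z$. It contains $XX^{-1}$, so it has at least $|X|=|Z|$ elements. Thus $Z$ is a single right coset of $N$, and so is $X=Z\eta^{-1}$.
\end{proof}

We will use repeatedly that a right coset determines its subgroup. In particular, if $X$ and $sX$ are both right cosets of $N$, then $s$ normalizes $N$.

\begin{lemma}\label{lem:normalizer}
The normalizer of a finite spanning subgroup $N\leq\PGL_d$ is finite.
\end{lemma}
\begin{proof}
As $\Aut(N)$ is finite, it suffices to consider the centralizer. Fix one lift $x$ of each element of $N$. If $\bar a$ centralizes $N$, then $axa^{-1}=\chi(x)x$ for scalars $\chi(x)$, and taking determinants gives $\chi(x)^d=1$. The lifts span $M_d$, so $\chi$ determines $\bar a$. There are finitely many choices for $\chi$.
\end{proof}

\section{A group-theoretic criterion for non-niceness}\label{sec:criterion}

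\subsection{The Lie algebras}

For $e\geq3$ let $\Gamma_e$ be the following directed bipartite graph, whose edges carry the colours $0,1,2$. It has four connected components. The \emph{core} has sources $u_0,\dots,u_{e-1}$, sinks $w_0,\dots,w_{e-1}$, and edges
\[
u_i\xrightarrow{\,0\,}w_i,\qquad u_{i+1}\xrightarrow{\,1\,}w_i\qquad(i\in\mathbb Z/e),\qquad\qquad u_0\xrightarrow{\,2\,}w_1.
\]
So the core is a cycle of length $2e$ with one chord. The other components are the paths
\begin{align*}
P_0&:\quad \circ\xleftarrow{\,1\,}\bullet\xrightarrow{\,2\,}\circ,\\
P_1&:\quad \bullet\xrightarrow{\,0\,}\circ\xleftarrow{\,2\,}\bullet,\\
P_2&:\quad \circ\xleftarrow{\,0\,}\bullet\xrightarrow{\,1\,}\circ\xleftarrow{\,0\,}\bullet\xrightarrow{\,1\,}\circ.
\end{align*}
The path $P_j$ uses every colour except $j$. The graph has no parallel edges, and edges that share a vertex have different colours. A \emph{node} is either a vertex of $\Gamma_e$ or one of three further symbols $v_0,v_1,v_2$, which stand for the colours. There are $2e+14$ nodes.

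\begin{definition}
Let $A$ be a semisimple associative algebra over a field $K$ of characteristic zero, and let $c,r\in A$ be units. Give the edge $u_0\to w_{e-1}$ the label $c$, every edge of colour $2$ the label $r$, and every other edge the label $1$. Let
\[
\n_e(A;c,r)=\bigoplus_{\nu\text{ a node}}A_\nu,
\]
where each $A_\nu$ is a copy of $A$, and write $x_\nu$ for the copy of $x\in A$ in $A_\nu$. For each edge $u\to w$ with colour $j$ and label $s$ put
\begin{equation}\label{eq:bracket}
[x_u,y_{v_j}]=-[y_{v_j},x_u]=(sxy)_w.
\end{equation}
All other brackets between the summands are zero.
\end{definition}

Brackets land in the summands at the sinks, and these are central. Hence $\n_e(A;c,r)$ is a two-step nilpotent Lie algebra of dimension $(2e+14)\dim A$. The construction commutes with extension of scalars, and
\begin{equation}\label{eq:product}
\n_e\bigl(A\times A';(c,c'),(r,r')\bigr)=\n_e(A;c,r)\oplus\n_e(A';c',r').
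\end{equation}

\subsection{Constructing nice bases}

\begin{lemma}\label{lem:existence}
Suppose $A$ has a basis $B$ consisting of units such that $K^\times B$ is closed under multiplication, contains $c$, and is stable under conjugation by $r$. Then $\n_e(A;c,r)$ is nice. If these conditions hold with $\pm B$ in place of $K^\times B$, the structure constants can be taken in $\{0,\pm1\}$.
\end{lemma}
\begin{proof}
Use the basis $r^{-1}B$ at $v_2$ and the basis $B$ at all other nodes. For basis vectors $x,y$ in \eqref{eq:bracket}, the product $sxy$ lies in $K^\times B$, respectively in $\pm B$. All three factors are units. So if one of $x,y$ is fixed, different choices of the other give non-proportional products. Finally, edges with a common source or a common colour have different sinks. Hence the basis is nice.
\end{proof}

Over $\C$, the label $c$ matters only up to a scalar.

\begin{lemma}\label{lem:gauge}
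For all $\omega\in\C^\times$ we have $\n_e(M_d;\omega c,r)\cong\n_e(M_d;c,r)$.
\end{lemma}
\begin{proof}
Rescaling each $A_\nu$ by $\alpha_\nu\in\C^\times$ multiplies the label of an edge $u\to w$ of colour $j$ by $\alpha_w/(\alpha_u\alpha_{v_j})$. Choose $\lambda$ with $\lambda^e=\omega$, and set
\[
\alpha_{v_0}=1,\qquad\alpha_{v_1}=\lambda^{-1},\qquad\alpha_{v_2}=\lambda,\qquad\alpha_{u_i}=\alpha_{w_i}=\lambda^i\quad(0\leq i<e).
\]
The factor is $\lambda^e$ on the edge $u_0\to w_{e-1}$ and $1$ on the other edges of the core. Along each path $P_j$ the scalars can be chosen one after another so that all factors are $1$.
\end{proof}

Together these lemmas produce nice bases on powers. Bases of $M_d$ obtained by lifting a group $P$ as below are known in quantum information as nice error bases~\cite{Kni96}.

\begin{lemma}\label{lem:power}
Let $P\leq\PGL_d$ be a spanning subgroup of order $d^2$, and let $k\geq 2$. Suppose that $\bar c$ and $\bar r$ normalize $P$, that their commutator lies in $P$, and that $\bar c^{\,k}=1$. Then $\n_e(M_d;c,r)^k$ is nice.
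\end{lemma}
\begin{proof}
Let $B_0$ contain one lift of each element of $P$, so that $B_0$ is a basis of $M_d$. Put $A=M_d\otimes\C[t]/(t^k-1)$ and
\[
B=\{x\,c^jt^j\mid x\in B_0,\ 0\leq j<k\}.
\]
Each $B_0c^j$ is a basis of $M_d$, so $B$ is a basis of $A$. By our assumptions, $\C^\times B$ is closed under multiplication, contains $ct$, and is stable under conjugation by $r$. Thus $\n_e(A;ct,r)$ is nice by Lemma~\ref{lem:existence}. By \eqref{eq:product} it is the direct sum of the algebras $\n_e(M_d;\omega c,r)$ with $\omega^k=1$. Now apply Lemma~\ref{lem:gauge}.
\end{proof}

\subsection{The obstruction}

For the rest of this section $A$ is a complex semisimple algebra and $\n=\n_e(A;c,r)$. Given a simple factor $\pi\colon A\to M_d$ and $x\in A$ with $\pi(x)$ invertible, we abbreviate $\overline{\pi(x)}$ to $\bar x$. We call the factor \emph{primitive} if $\bar c$ and $\bar r$ generate a primitive group.

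\begin{definition}
A finite spanning subgroup $N\leq\PGL_d$ is \emph{admissible} for this factor if its normalizer contains $\bar c$, $\bar r$ and an element $z$ with $\bar c\in Nz^e$.
\end{definition}

\begin{theorem}\label{thm:criterion}
Suppose that $\n$ is nice. Then $A$ is a direct product of two-sided ideals $I$ with the following property. Every primitive simple factor of $I$ has an admissible group whose order divides $\dim I$.
\end{theorem}

We prove this through three lemmas. The first replaces an arbitrary nice basis by one that is compatible with the graph. By a \emph{core node} we mean a vertex of the core or one of $v_0,v_1,v_2$.

\begin{lemma}\label{lem:adapted}
If $\n$ is nice, then it has a nice basis for which $A_\nu$ is a coordinate subspace for every core node $\nu$.
\end{lemma}
\begin{proof}
We first find a pre-Einstein derivation. Let $D$ be the space of rational functions $a$ on the set of nodes such that $a_u+a_{v_j}=a_w$ for every edge $u\to w$ of colour $j$. Going around the cycle gives $e(a_{v_0}-a_{v_1})=0$, and the chord then gives $a_{v_2}=a_{v_0}$. So $D$ is spanned by five indicator functions: those of the four components, and that of the set consisting of $v_0,v_1,v_2$ and all sinks.

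For a component with $l$ sources and $l'$ sinks put $\theta=l'/(l+l')$. For the core, $P_0$, $P_1$ and $P_2$ this gives $\frac12$, $\frac23$, $\frac13$ and $\frac35$. Let
\[
\sigma=\sum_{\text{components}}\frac{ll'}{l+l'}=\frac e2+\frac{38}{15}>3,\qquad \tau=\frac3{3+\sigma}\in\bigl(0,\tfrac12\bigr).
\]
Define $\phi\in D$ to be $\tau$ at each $v_j$, $1-\theta\tau$ at each source, and $1+(1-\theta)\tau$ at each sink, where $\theta$ is that of the component. The sum of $\phi-1$ over a component is zero. Its sum over the $v_j$ and the sinks is $3(\tau-1)+\sigma\tau=0$. So $\phi-1$ is orthogonal to $D$. We also write $\phi$ for the derivation of $\n$ that acts on $A_\nu$ by the scalar $\phi_\nu$.

Let $\psi$ be any derivation of $\n$, with diagonal blocks $\psi_\nu\colon A\to A$. Take an edge $u\to w$ with colour node $v$ and label $s$. No other edge joins $u$ to $w$, and no other edge of this colour ends in $w$. So the $w$-component of the derivation rule reads
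\[
\psi_w(sxy)=s\,\psi_u(x)\,y+s\,x\,\psi_v(y).
\]
Write $L$ and $R$ for left and right multiplication, put $a=\psi_u(1)$ and $b=\psi_v(1)$, and let $\partial=L_s^{-1}\psi_wL_s-L_a-R_b$. Setting $y=1$ gives $\psi_u=\partial+L_a$, and setting $x=1$ gives $\psi_v=\partial+R_b$. Substituting these back shows that $\partial$ is a derivation of $A$. As $A$ is semisimple, $\partial$ is inner and has trace zero. Hence $\tr\psi_w=\tr\psi_u+\tr\psi_v$. In other words, $(\tr\psi_\nu)_\nu$ lies in $D\otimes\C$, and therefore $\tr(\phi\psi)=\tr\psi$. So $\phi$ is pre-Einstein.

By Lemma~\ref{lem:preeinstein} there is a nice basis for which the eigenspaces of $\phi$ are coordinate subspaces. The eigenvalue at the $v_j$ is less than $\frac12$, those at the sources lie strictly between $\frac12$ and $1$, and those at the sinks exceed $1$. Moreover, the four values of $\theta$ are distinct. Thus the following are eigenspaces: $V=\bigoplus_jA_{v_j}$, $U=\bigoplus_iA_{u_i}$, and for each $j$ the sum $S_j$ of the summands at the sources of $P_j$.

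It remains to apply Lemma~\ref{lem:coordinate} repeatedly. We have
\[
A_{v_j}=\{y\in V\mid[y,S_j]=0\},\qquad A_{w_1}=[U,A_{v_2}].
\]
Starting from $w_1$, we reach every vertex of the core by means of
\[
A_{u_i}=\{x\in U\mid[x,A_{v_0}]\subseteq A_{w_i}\},\qquad A_{w_{i-1}}=[A_{u_i},A_{v_1}].\qedhere
\]
\end{proof}

Fix such a nice basis. It gives a basis $B_\nu$ of $A$ for each core node $\nu$. These bases may mix the simple factors of $A$, and the next lemma describes how.

\begin{lemma}\label{lem:splitting}
Let $p$ be the central idempotent of a simple factor of $A$. There is a two-sided ideal $I_p\supseteq pA$ such that, for every core node $\nu$, the set
\[
B_\nu^+=\{x\in B_\nu\mid px\neq0\}
\]
is a basis of $I_p$. The algebra $A$ is the direct product of the distinct ideals $I_p$.
\end{lemma}
\begin{proof}
Let $\delta_\nu$ be the diagonal part, in the basis $B_\nu$, of multiplication by $p$. Take an edge $u\to w$ of the core with colour node $v$ and label $s$. Suppose that $x\in B_u$ and $y\in B_v$, and that $sxy$ is a non-zero multiple of $f\in B_w$. Compare the coefficients of $f$ in $p\,sxy=s(px)y=sx(py)$. By niceness, the diagonal entries of $p$ at $f$, $x$ and $y$ agree. It follows that
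\[
\delta_w(sxy)=s\,\delta_u(x)\,y=s\,x\,\delta_v(y)
\]
for all basis vectors, and hence for all $x,y\in A$. Put $q=\delta_u(1)=\delta_v(1)$. Setting $y=1$ gives $\delta_u(x)=xq$ and $\delta_w(sx)=sxq$. Setting $x=1$ gives $\delta_v(y)=qy$ and $\delta_w(sy)=sqy$. So $q$ is central, and all three maps are multiplication by $q$. Since the core is connected and uses all colours, the same $q$ serves for all core nodes.

Let $\lambda$ be the scalar by which $q$ acts on $pA$, and let $I_p$ be the $\lambda$-eigenspace of $q$. This is a two-sided ideal. Each element of $B_\nu$ is an eigenvector of $q$, so it lies either in $I_p$ or in the complementary ideal, which is killed by $p$. Computing the trace of $p$ on $I_p$ gives $\lambda\dim I_p=\dim pA$, so $\lambda\neq0$. For $x\in B_\nu\cap I_p$ the coefficient of $x$ in $px$ is $\lambda$, and so $px\neq0$. This proves the first claim.

Suppose that $I_p\cap I_{p'}\neq0$. This intersection contains some $x\in B_\nu$. Then $px$ is a non-zero element of $I_{p'}$, so $pA\subseteq I_{p'}$. Thus $p$ kills every element of $B_\nu$ outside $I_{p'}$, which means that $I_p\subseteq I_{p'}$. By symmetry the two ideals are equal, and the second claim follows.
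\end{proof}

\begin{lemma}\label{lem:invertible}
Let $\pi\colon A\to M_d$ be a primitive simple factor, with idempotent $p$. If $\nu$ is a source of the core or one of the $v_j$, then $\pi(x)$ is invertible for all $x\in B_\nu^+$.
\end{lemma}
\begin{proof}
Take an edge $u\to w$ of the core with colour node $v$ and label $s$, and a right ideal $J\subseteq A$. We have
\[
[J_u,A_v]=(sJ)_w,\qquad J_u=\{x\in A_u\mid[x,A_v]\subseteq(sJ)_w\}.
\]
By Lemma~\ref{lem:coordinate}, $J_u$ is a coordinate subspace if and only if $(sJ)_w$ is. The edges labelled $1$ connect all vertices of the core. So the lattice $\mathcal L$ of right ideals that are coordinate subspaces is the same at all these vertices. The two remaining edges show that $\mathcal L$ is stable under left multiplication by $c^{\pm1}$ and $r^{\pm1}$.

A right ideal is the direct sum of its parts in the simple factors, so $\pi$ preserves sums and intersections of right ideals. Thus Lemma~\ref{lem:lattice} applies to $\pi(\mathcal L)$. For $x\in B_u^+$, the space $[x_u,A_v]=(sxA)_w$ is a coordinate subspace and $\pi(sxA)\neq0$. Hence $\pi(sxA)=M_d$, and $\pi(x)$ is invertible.

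Now let $y\in B_v^+$. By Lemma~\ref{lem:coordinate}, the space $\{x\in A\mid xy=0\}$ is spanned by elements of $B_u$. None of them lies in $B_u^+$, by the previous paragraph and because $\pi(y)\neq0$. So this space meets $pA$ trivially. Therefore $\pi(y)$ has zero left annihilator in $M_d$ and is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We use the ideals $I_p$ of Lemma~\ref{lem:splitting}. Fix a primitive simple factor $\pi$ with idempotent $p$. All the sets $B_\nu^+$ have $\dim I_p$ elements.

Take an edge $u\to w$ of the core with colour node $v$ and label $s$. For $x\in B_u^+$ and $y\in B_v^+$, Lemma~\ref{lem:invertible} shows that $\pi(sxy)$ is invertible. So $sxy$ is a non-zero multiple of some $f(x,y)\in B_w^+$. By niceness, $f$ is injective in each argument, and so it is bijective in each argument. In particular $\pi$ maps $B_w^+$ to invertible matrices too. Let $X_\nu\subseteq\PGL_d$ be the image of $B_\nu^+$. Then
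\begin{equation}\label{eq:cosets}
\bar s\,\xi X_v=X_w=\bar s\,X_u\eta\qquad\text{for all }\xi\in X_u,\ \eta\in X_v.
\end{equation}
The same bijections show that the fibres over $\bar x\in X_u$, over $\bar s\bar x\bar y\in X_w$ and over $\bar y\in X_v$ have equal size. Fixing $y$ and varying $x$, we see that all fibres of $B_u^+\to X_u$ have equal size. Hence $|X_u|$ divides $\dim I_p$.

By \eqref{eq:cosets} and Lemma~\ref{lem:coset}, the sets $\bar sX_u$ and $X_w$ are right cosets of one finite group. Applied to the edges labelled $1$, this shows that all $X_{u_i}$ and $X_{w_i}$ are right cosets of a single group $N$. Applied to the other two edges, it shows that $\bar c$ and $\bar r$ normalize $N$. The order of $N$ divides $\dim I_p$, and $N$ is spanning because $\pi(B_{u_0}^+)$ spans $M_d$.

Finally we find $z$. Choose $\xi_0\in X_{u_0}$, $\eta_0\in X_{v_0}$ and $\eta_1\in X_{v_1}$. Put $z=\xi_0\eta_0\eta_1^{-1}\xi_0^{-1}$ and $\xi_i=z^i\xi_0$, so that $\xi_i\eta_0=\xi_{i+1}\eta_1$. Following the cycle with \eqref{eq:cosets} gives
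\[
X_{u_i}=N\xi_i,\qquad X_{w_i}=N\xi_i\eta_0\qquad(0\leq i<e).
\]
The edge labelled $c$ gives $\bar c\,\xi_0\eta_1\in X_{w_{e-1}}=Nz^e\xi_0\eta_1$, that is, $\bar c\in Nz^e$. Furthermore, \eqref{eq:cosets} gives $X_{v_0}=\xi_i^{-1}N\xi_i\eta_0$ for both $i=0$ and $i=1$. So $z=\xi_1\xi_0^{-1}$ normalizes $N$, and $N$ is admissible.
\end{proof}

\section{Two explicit examples}\label{sec:explicit}

In this section $e=3$, so there are $20$ nodes.

\subsubsection*{A non-nice summand with a nice complement}

Let $c$ and $r$ generate $\Alt_5$, for instance $c=(1\,2\,3)$ and $r=(1\,2\,3\,4\,5)$. The rational group algebra splits as $\Q[\Alt_5]=A\times\Q$, where $A$ is the augmentation ideal and $\dim A=59$. Keeping the names $c,r$ for the components in $A$, define
\[
\g=\n_3(A;c,r),\qquad\h=\n_3(\Q;1,1).
\]
These Lie algebras have dimensions $1180$ and $20$.

\begin{proof}[Proof of Theorem~\ref{thm:summand}]
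By \eqref{eq:product} we have $\g\oplus\h=\n_3(\Q[\Alt_5];c,r)$. Lemma~\ref{lem:existence}, with $B=\Alt_5$ and with $B=\{1\}$, gives the required bases of $\g\oplus\h$ and $\h$.

A nice basis of $\g\otimes K$ would be defined over a finitely generated subfield of $K$, and such a field embeds in $\C$. So it suffices to show that $\g\otimes\C$ is not nice. The algebra $A\otimes\C$ has a simple factor $M_3$, given by a three-dimensional irreducible representation of $\Alt_5$. This factor is primitive, since $\Alt_5$ cannot act transitively on a set of two or three subspaces.

If $\g\otimes\C$ were nice, Theorem~\ref{thm:criterion} would give an admissible group $N\leq\PGL_3$ with $|N|\leq59$. Its normalizer $H$ contains $\Alt_5$, and is finite by Lemma~\ref{lem:normalizer}. So $H$ is primitive of order divisible by $5$. By Theorem~\ref{thm:classical}(2), it is one of the simple groups $\Alt_5$ and $\Alt_6$. A spanning group is non-trivial, so $N=H$ and $|N|\geq60$. This is a contradiction.
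\end{proof}

\subsubsection*{A non-nice Lie algebra with a nice cube}

Let $1,\mathbf i,\mathbf j,\mathbf k$ be the usual basis of $\HH$, and identify $\HH\otimes_\R\C$ with $M_2$. Put
\[
c=\tfrac12(-1+\mathbf i+\mathbf j+\mathbf k),\qquad r=\mathbf i,\qquad\g=\n_3(M_2;c,r).
\]
This Lie algebra has dimension $80$ and has the real form $\n_3(\HH;c,r)$. We have $c^3=1$, and conjugation by $c$ permutes $\mathbf i,\mathbf j,\mathbf k$ cyclically. The image $P$ of $B_0=\{1,\mathbf i,\mathbf j,\mathbf k\}$ in $\PGL_2$ is a Klein four-group. The group generated by $\bar c$ and $\bar r$ is $P\rtimes\langle\bar c\rangle\cong\Alt_4$. It is irreducible and has no subgroup of index two, so it is primitive.

\begin{proof}[Proof of Theorem~\ref{thm:powers} for $k=3$]
Lemma~\ref{lem:power} shows that $\g^3$ is nice. Hence so is $\g^m$ whenever $3\mid m$.

For the converse, let $N\leq\PGL_2$ be admissible and let $H$ be its normalizer. By Lemma~\ref{lem:normalizer} and Theorem~\ref{thm:classical}(1), $H$ is $\Alt_4$, $\Sym_4$ or $\Alt_5$. As $N$ is a non-trivial normal subgroup, either $12$ divides $|N|$, or $N$ is a Klein four-group and $H/N$ embeds in $\Sym_3$. In the second case the image of $\bar c$ in $H/N$ has order three and is a cube. But cubes in $\Sym_3$ have order one or two. So $12$ divides the order of every admissible group.

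Now $\g^m=\n_3(A;c,r)$, where $A$ is the product of $m$ copies of $M_2$ and $c,r$ are embedded diagonally. If $\g^m$ is nice, then each ideal in Theorem~\ref{thm:criterion} has dimension divisible by $12$. So $12$ divides $\dim A=4m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
Let $\g_\R$ be the Lie algebra $\g$ above, viewed over $\R$. For our choice of $B_0$, the basis $B$ in the proof of Lemma~\ref{lem:power} is such that $\pm B$ is a group containing $ct$ and $r$. So by Lemma~\ref{lem:existence}, $\g^3$ has a nice basis $(e_i)$ with structure constants in $\{0,\pm1\}$. The vectors $e_i$ and $\sqrt{-1}\,e_i$ then form a nice basis of $\g_\R^3$. Hence $\g_\R^m$ is nice whenever $3\mid m$.

Conversely, $\g_\R\otimes\C$ is the sum of $\g$ and its complex conjugate. It is isomorphic to $\g^2$, because $\g$ has a real form. If $\g_\R^m$ is nice, then so is its complexification $\g^{2m}$, and thus $3\mid m$.
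\end{proof}

\section{Prescribing the nice powers for all \texorpdfstring{$k\geq2$}{k at least 2}}\label{sec:general}

\subsubsection*{Proof overview}

We follow the second example of Section~\ref{sec:explicit}. The Klein four-group is replaced by a group $\F_\ell^2\leq\PGL_\ell$ for a suitable prime $\ell$, and $\bar c$ becomes an element of order $k$ normalizing it. In place of a list of finite groups we use Jordan's bound. If the cycle is long enough, this bound forces $z^e=1$, and then every admissible group contains $\bar c$.

\subsubsection*{The group}

By Dirichlet's theorem there is an odd prime $\ell$ with $k\mid\ell+1$. Let $S$ and $T$ be the $\ell\times\ell$ cyclic shift matrix and the diagonal matrix of consecutive powers of a primitive $\ell$-th root of unity. The matrices $S^iT^j$ with $0\leq i,j<\ell$ form a basis of $M_\ell$, and their images form a group $P\cong\F_\ell^2$. The Weil representation extends $P$ to a subgroup $P\rtimes\SL_2(\F_\ell)$ of $\PGL_\ell$, in which $\SL_2(\F_\ell)$ acts on $P$ in the standard way~\cite{Ger77}.

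Identify $P$ with the additive group of $\F_{\ell^2}$. Let $h\in\SL_2(\F_\ell)$ be multiplication by a generator of the group of elements of norm one. It has order $\ell+1$, and it preserves no $\F_\ell$-line because this generator is not in $\F_\ell$. Fix a non-trivial $a\in P$, and choose $c,r\in\GL_\ell(\C)$ with
\[
\bar c=h^{(\ell+1)/k},\qquad\bar r=ah.
\]
The element $\bar c$ has order $k$.

\begin{lemma}\label{lem:heisenberg}
\leavevmode
\begin{enumerate}
\item The commutator of $\bar r$ and $\bar c$ is a non-trivial element of $P$.
\item Every subgroup of $\PGL_\ell$ that contains $\bar c$ and is normalized by $\bar r$ contains the group $P\rtimes\langle\bar c\rangle$, which has order $\ell^2k$.
\item The group $G=\langle\bar c,\bar r\rangle$ is primitive.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $h$ commutes with $\bar c$, the commutator is $a\bar ca^{-1}\bar c^{-1}$. In additive notation this is $(1-\gamma)a$, where $\gamma\in\F_{\ell^2}$ is the scalar by which $\bar c$ acts. As $k\geq2$, we have $\gamma\neq1$.

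(2) By (1), such a subgroup meets $P$ non-trivially. The intersection is stable under conjugation by $\bar r$, which acts on $P$ as $h$. So it is all of $P$.

(3) By (2), $G$ contains $P$ and is therefore irreducible. Suppose that it is not primitive. Since $\ell$ is prime, $G$ then permutes $\ell$ lines whose direct sum is $\C^\ell$. The irreducible abelian group $P$ permutes these lines transitively, so the kernel of its action on them has order $\ell$. This kernel is normal in $G$, and so it is an $h$-invariant line in $P$. No such line exists.
\end{proof}

\subsubsection*{The nice powers}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Let $e=J(\ell)!$, where $J(\ell)\geq3$ is as in Theorem~\ref{thm:classical}(3), and put $\g=\n_e(M_\ell;c,r)$. By Lemma~\ref{lem:heisenberg}(1) and Lemma~\ref{lem:power}, $\g^k$ is nice. Hence so is $\g^m$ whenever $k\mid m$.

Conversely, let $N\leq\PGL_\ell$ be admissible, with $\bar c\in Nz^e$ and $z$ in the normalizer of $N$. This normalizer is finite by Lemma~\ref{lem:normalizer} and primitive by Lemma~\ref{lem:heisenberg}(3). So its order is at most $J(\ell)$, and $z^e=1$. Thus $\bar c\in N$, and $\ell^2k$ divides $|N|$ by Lemma~\ref{lem:heisenberg}(2).

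Suppose that $\g^m$ is nice. Apply Theorem~\ref{thm:criterion} to the product $A$ of $m$ copies of $M_\ell$. Each of the resulting ideals has dimension divisible by $\ell^2k$. So $\ell^2k$ divides $\dim A=\ell^2m$, that is, $k\mid m$. The statement on dimension $80$ was proved in Section~\ref{sec:explicit}.
\end{proof}

\appendix
\section{Algebras with a multiplicative basis}\label{sec:mult}

For a multiplicative basis, the product of two coordinate subspaces is again a coordinate subspace. The other half of Lemma~\ref{lem:coordinate} and Lemma~\ref{lem:preeinstein} are no longer available. We therefore use a variant of the construction in which the relevant summands can be found from products alone.

Given an associative algebra $A$ with units $r_1,r_2$, let $M(A)=A_1\oplus\dots\oplus A_5$ be the sum of five copies of $A$. Define a product by
\begin{gather*}
x_1\cdot y_1=(xy)_2,\qquad x_2\cdot y_1=(xy)_3,\qquad x_1\cdot y_2=(xy)_4,\\
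x_5\cdot y_3=(r_1xy)_5,\qquad x_5\cdot y_4=(r_2xy)_5,
\end{gather*}
with all other products between the summands equal to zero. As in \eqref{eq:product}, a direct factor of $A$ gives a direct summand of the algebra $M(A)$.

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $r_1,r_2$ generate the binary icosahedral group $\widetilde G\subseteq\HH^\times$. Its image in $\PGL_2$ is the primitive group $\Alt_5$. The five copies of $\widetilde G$ form a basis of $M(\R[\widetilde G])$ in which every product is zero or a basis vector. Since $\widetilde G$ spans $\HH$, the algebra $\HH$ is a direct factor of the semisimple algebra $\R[\widetilde G]$. So the $20$-dimensional algebra $M(\HH)$ is a direct summand of $M(\R[\widetilde G])$. Both cases of the theorem follow if we show that its complexification $M=M(A)$, where $A=M_2$, has no multiplicative basis.

Suppose that it has one. Writing $M^2=M\cdot M$, the spaces
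\[
F_1=M^2\cdot M=A_3\oplus A_5,\qquad F_2=M\cdot M^2=A_4\oplus A_5,\qquad F_1\cap F_2=A_5
\]
are coordinate subspaces. Let $\mathcal L$ be the lattice of right ideals $J\subseteq A$ for which $J_5$ is a coordinate subspace. Since $J_5\cdot F_i=(r_iJ)_5$, left multiplication by $r_i$ maps the finite set $\mathcal L$ injectively into itself, and so permutes it. Lemma~\ref{lem:lattice} gives $\mathcal L=\{0,A\}$. For each basis vector $x_5\in A_5$, the space $x_5\cdot F_1=(r_1xA)_5$ is a non-zero coordinate subspace, so $x$ is invertible. Let $X\subseteq\PGL_2$ consist of the four classes $\bar x$.

Fix $i\in\{1,2\}$. Exactly four basis vectors lie in $F_i$ but not in $A_5$, and their components $y$ in $A_{i+2}$ form a basis of $A$. Each product $(r_ixy)_5$ is non-zero, and so it is a multiple of a basis vector in $A_5$. Hence each $y$ is invertible. The set $Y_i$ of the four classes $\bar y$ satisfies $\bar r_iXY_i\subseteq X$. All three sets have four elements, so Lemma~\ref{lem:coset} applies to $\bar r_iX$, $Y_i$ and $X$.

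It follows that $X$ is a right coset of a spanning group $N$ of order four, which is normalized by $\bar r_1$ and $\bar r_2$. By Lemma~\ref{lem:normalizer} and Theorem~\ref{thm:classical}(1), the normalizer of $N$ is $\Alt_5$. This group is simple, so it has no normal subgroup of order four, and we have reached a contradiction.
\end{proof}

\end{document}
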